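\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\wdeg}{wdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Finite groups of automorphisms of the formal disc]
{Ramification points and finite groups of automorphisms of the
$p$-adic formal disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We work over a complete discretely valued field $(K,v)$ of characteristic
zero, with ring of integers $R$ and uniformiser $\pi$, where $v(\pi)=1$. The
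residue field $k$ is algebraically closed of characteristic $p>0$. The geometric
points of the generic fibre of the formal disc $\Spec R[[Z]]$ form the open disc
$D=\{z\in\bar K: v(z)>0\}$. A finite group of automorphisms of the formal disc
acts \emph{without inertia} if it still acts faithfully modulo $\pi$. These are
the actions sought in the local lifting problem.

Green and Matignon \cite{GM2} found the metric and differential constraints on
the fixed points of an automorphism of order $p$. They also proved that, for
$m<p$, such automorphisms without inertia and with $m+1$ fixed points fall into
finitely many conjugacy classes. Henrio encoded the constraints in a Hurwitz
tree and proved the converse \cite[Th\'eor\`eme 3.5]{He}: a Hurwitz tree comes
from an automorphism of order $p$ exactly when it satisfies three conditions
$D[1]$--$D[3]$, recalled in \S\ref{trees}. This was extended by Bouw and Wewers
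\cite{BW} to the groups $\mathbb Z/p\rtimes\mathbb Z/l$ with $p\nmid l$, and by
Brezner and Temkin \cite{BT} to minimally wild covers that need not be Galois.
Das \cite{Das} has made the condition at a multiplicative vertex explicit for
$m<p$. For an arbitrary group, the trees of Brewis and Wewers \cite{BrW} give
necessary conditions, and we know of no realisation theorem; see \cite{Dan} for
the cyclic case. Actions with larger Sylow subgroups have been constructed by
Kummer theory on the quotient disc, notably for elementary abelian
\cite{GM1,Ma}, cyclic \cite{OW,Po} and dihedral \cite{Ha} groups.

In this article the tree is replaced by the finite set of points from which it
is built. This leads to a realisation theorem for every finite group. It
prescribes the ramification points themselves, it requires no extension of $K$,
and it determines the action up to conjugacy.

The first part shows how to correct an approximate action and how to conjugate
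two actions that are close. In the second part, $G\ne1$ is a group of
permutations of a finite Galois-stable set $F\subset D$. Let $F^g$ be the set of
points fixed by $g$, and $e_z$ the order of the stabiliser of $z$. Define
polynomials $L_g$, of degree $<|F|$, and $N$, of degree $<\sum_{z\in F}e_z$, by
the interpolation conditions
\[
L_g(z)=gz,\qquad N\equiv\prod_{g\in G}gz \pmod{(Z-z)^{e_z}}\qquad(z\in F).
\]
Writing $\wdeg$ for the order in $Z$ of the reduction modulo $\pi$, we prove the

\medskip\noindent{\bf Realisation theorem.}
{\it The action of $G$ on $F$ extends to an action on the formal disc over $R$,
without inertia and free outside $F$, if and only if:

\noindent$R[1]$ For every $g\neq1$, $L_g\in R[Z]$ and $\wdeg(L_g-Z)=|F^g|$.

\noindent$R[2]$ $N\in R[Z]$ and $\wdeg N=|G|$.

\noindent The extension is unique up to conjugation by an automorphism fixing
each point of $F$.}
\medskip

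Every action without inertia arises in this way. We deduce a necessary and
sufficient condition for a local action of any finite group to lift
(Corollary \ref{lifting}).

The third part treats cyclic groups, where it is enough to have an automorphism,
of any order, with the right periodic points and multipliers
(Theorem \ref{cyclic}). For order $p$ we allow inertia, as Henrio does, and the
criterion becomes a single inequality: points $z_0,\dots,z_m$ and primitive
$p$-th roots of unity $\chi_0,\dots,\chi_m$ are the fixed points and multipliers
of an automorphism of order $p$ if and only if
\[
v(s_m)\le\min\bigl(0,v(s_0),\dots,v(s_{m-1})\bigr),\qquad\text{where }
s_j=\sum_i\frac{z_i^j}{\chi_i-1}.
\]
In the fourth part we use this to list all the conjugacy classes with a given
Hurwitz tree. With the fixed points numbered, they form a smooth affine variety
over $k$, of pure dimension
\[
\sum_{a}\epsilon(a)\sum_{l\ge1}\max\bigl(m(a)-pl,\,0\bigr),
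\]
where the edge $a$ has length $\epsilon(a)$ and leads to $m(a)+1$ leaves
(Theorem \ref{moduli}). Henrio's theorem says when this variety is non-empty,
and we recover it without patching. We also find that the finiteness theorem of
Green and Matignon fails for every realisable tree with $m>p$.

One would like to allow inertia for all groups, and to test realisability on
cyclic subgroups only. The last part gives a counterexample to each of these
statements. Note also that, beyond order $p$, our criteria bear on the points
and not on the tree alone, and that we do not determine the groups for which
they have solutions.

We put $B=R[[Z]]$ and $\m=(\pi,Z)$, and write $a\sim b$ when $a$ and $b$ differ
by a unit factor. An \emph{automorphism} is a series $\varphi\in\m$ with
$\varphi'(0)\in R^\times$, and $\varphi^{\circ i}$ is its $i$-th iterate. The
\emph{multiplier} of a cycle of length $d$ through $z$ is
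$(\varphi^{\circ d})'(z)$. An \emph{action} of $G$ is an injective homomorphism
$g\mapsto\sigma_g$ into the group of automorphisms under composition. A
\emph{configuration} is a finite set $F\subset D$ stable under
$\Gal(\bar K/K)$, and $Q_F=\prod_{z\in F}(Z-z)\in R[Z]$. By Weierstrass
preparation, divisibility in $B$ can be tested on powers of $\pi$ and on orders
of vanishing in $D$.

\section{Approximate actions}

\subsection{Elementary facts}

\begin{lem}\label{basic}
Let $\varphi$ be an automorphism.

\noindent(a) For $a,b\in\m$ we have $\varphi(a)-\varphi(b)\sim a-b$.

\noindent(b) If $\varphi'\equiv1\bmod\m$ and $j>0$ is prime to $p$, then
$\varphi^{\circ j}-Z\sim\varphi-Z$.

\noindent(c) Let $\sigma$ be an action of a finite group $G$ and let $z\in D$.
The character $g\mapsto\sigma_g'(z)$ of the stabiliser $G_z$ is injective. Hence
$G_z$ is cyclic, the zeros of $\sigma_g-Z$ are simple for $g\ne1$, and for an
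invariant series $f$ the series $f-f(z)$ vanishes at $z$ to order at least
$|G_z|$.
\end{lem}

\begin{proof}
The series $(\varphi(W)-\varphi(Z))/(W-Z)$ has constant term $\varphi'(0)$,
which gives (a). In (b) it follows that each of the $j$ differences
$\varphi^{\circ i}\circ\varphi-\varphi^{\circ i}$, $0\le i<j$, lies in
$(\varphi-Z)(1+\m)$. Assertion (c) holds because, in characteristic zero, a germ
of finite order tangent to the identity is the identity.
\end{proof}

In particular, if $\sigma$ has no inertia and $g\ne1$, then
$\sigma_g-Z\sim Q_{D^g}$. The set $D^g$ of fixed points is then non-empty, since
$\sigma_g-Z\in\m$.

\subsection{Correction}

The next statement is a form of Krasner's lemma. It is in the spirit of
Deligne's theorem \cite{De} that an extension of bounded ramification depends
only on a truncation of the base.

\begin{prop}\label{correct}
Let $G$ be a group of order $n\geq2$. Let $(\varphi_g)_{g\in G}$ be automorphisms
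with $\varphi_1=Z$ and $\delta_g:=\varphi_g-Z\ne0$ for $g\ne1$. Put
$\dd=\prod_{g\ne1}\delta_g$, and let $J$ be an ideal of $B$ contained in
$\delta_g\m$ for all $g\ne1$. Suppose that, for some $f\in B$ with $\wdeg f=n$,
\[
\varphi_g\circ\varphi_h\equiv\varphi_{gh}\bmod J,\qquad
f\circ\varphi_g\equiv f\bmod\dd J\qquad(g,h\in G).
\]
Then there is an action $\sigma$ of $G$ with $\sigma_g\equiv\varphi_g\bmod J$.
In particular $\sigma_g-Z\sim\delta_g$.
\end{prop}

\begin{proof}
Adding an element of $J$ to an associate of $\delta_h$, $h\ne1$, gives an
associate of $\delta_h$. So Lemma \ref{basic}(a) yields
\begin{equation}\label{sep}
\varphi_g-\varphi_h+y\sim\delta_{g^{-1}h}\qquad(g\ne h,\ y\in J).
\end{equation}
Put $\Pi(W)=\prod_h(W-\varphi_h)$. Weierstrass division in $B[[W]]$ gives
\[
f(W)-f(Z)=u(W)\Pi(W)+r(W),\qquad \deg r<n,
\]
and $u$ is a unit because $\wdeg f=n$. We have $r(\varphi_h)\in\dd J$ and
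$\Pi'(\varphi_h)\sim\dd$. By Lagrange's formula,
\[
r(W)=\sum_h\rho_h\frac{\Pi(W)}{W-\varphi_h}\qquad\text{with }\rho_h\in J,\
\rho_1=0.
\]
Fix $g$. For $y\in J$, the equation $f(\varphi_g+y)=f(Z)$ is thus equivalent to
\[
y=-\frac{\rho_g}{E(y)},\qquad\text{where }
E(y)=u(\varphi_g+y)+\sum_{h\ne g}\frac{\rho_h}{\varphi_g-\varphi_h+y}.
\]
By \eqref{sep}, an element of $J$ divided by any one of these denominators lies
in $\m$. Hence $E(y)$ is a unit of $B$, and
$\rho_g(E(y)-E(y'))\in(y-y')\m$ for $y,y'\in J$. So $y\mapsto-\rho_g/E(y)$ is an
$\m$-adic contraction of the closed ideal $J$. Let $y_g$ be its fixed point and
put $\sigma_g=\varphi_g+y_g$. This is an automorphism, since $J\subset\m^2$, and
$\sigma_1=Z$.

The $\sigma_g$ are distinct by \eqref{sep}. By Weierstrass preparation they are
therefore all the solutions $W\in\m$ of $f(W)=f(Z)$, so they form a group
$\Sigma$. The ideal $J_1=\bigcap_{\tau\in\Sigma,\,\tau\ne Z}(\tau-Z)\m$ contains
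$J$. It is stable under substitution by any $\theta\in\Sigma$, because
$(\tau-Z)\circ\theta\sim\theta^{-1}\circ\tau\circ\theta-Z$. Consequently
\[
\sigma_g\circ\sigma_h\equiv\varphi_g\circ\sigma_h\equiv\varphi_g\circ\varphi_h
\equiv\varphi_{gh}\equiv\sigma_{gh}\pmod{J_1}.
\]
Distinct elements $\tau,\theta$ of $\Sigma$ are not congruent modulo $J_1$, as
$\tau-\theta\sim\theta^{-1}\circ\tau-Z$. Thus
$\sigma_g\circ\sigma_h=\sigma_{gh}$.
\end{proof}

Taking $f=\prod_h\varphi_h$ gives the following corollary. Like the
proposition, it makes no assumption on inertia.

\begin{cor}\label{correct2}
With $\varphi_g$, $\dd$ and $J$ as above, suppose that
$\varphi_g\circ\varphi_h\equiv\varphi_{gh}\bmod\dd J$ for all $g,h$. Then there
is an action $\sigma$ with $\sigma_g\equiv\varphi_g\bmod J$.
\end{cor}

\subsection{Conjugation}

\begin{prop}\label{conj}
Let $\sigma$ and $\tau$ be actions of a finite group $G\ne1$ which preserve a
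configuration $F$, agree on $F$ and are free outside $F$. Suppose that
$\sigma_g'(z)=\tau_g'(z)$ for all $g$ and all $z\in F^g$. Suppose also that
either $\sigma$ has no inertia, or $G$ has order $p$ and has a fixed point. Then
there is an automorphism $\psi\equiv Z\bmod Q_F$ such that
$\tau_g\circ\psi=\psi\circ\sigma_g$ for all $g$.
\end{prop}

The graph of $\psi$ will be found by descent. For groups of prime order, the use
of divided differences below is close to an argument of Kir\'aly and
L\"utkebohmert \cite{KL}.

\begin{proof}
Put $Q=Q_F$ and $\delta_g=\sigma_g-Z$. For $g\ne1$ we have
$\delta_g\sim c_gQ_{F^g}$ with $c_g\in R$, and likewise for $\tau_g-Z$. Comparing
derivatives at a point of $F^g\neq\emptyset$ shows that $\tau_g-Z\sim\delta_g$.
Since $\tau_g\equiv\sigma_g\bmod Q$ and $Q(\sigma_g)\sim Q$, we can define $Y_g$
in $S=B[[Y]]$ by
\begin{equation}\label{Yg}
\tau_g(Z+QY)=\sigma_g+Q(\sigma_g)\,Y_g .
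\end{equation}
Reducing \eqref{Yg} modulo $c_g$, where $Q$ is not a zero divisor, gives
$Y_g\equiv Y\bmod c_g$. Differentiating it with respect to $Z$ at $z\in F^g$,
where the two multipliers agree, gives $Y_g(z,Y)=Y$. Hence
$Y_g\equiv Y\bmod\delta_g$.

For $a\in S$ put $g^*a=a(\sigma_g,Y_g)$. Then
\begin{equation}\label{triv}
g^*a\equiv a\bmod\delta_g .
\end{equation}
The map $g^*$ sends $Z$ to $\sigma_g(Z)$ and $Z+QY$ to $\tau_g(Z+QY)$. Therefore
$h^*g^*=(gh)^*$, and $G$ acts on $S$.

Let $L(W)$ be the polynomial of degree $<|G|$ over the fraction field of $S$ such
that $L(\sigma_g)=Y_g$ for all $g$. By uniqueness, its coefficients are
invariant. We claim that they lie in $S$. As $S$ is normal, it suffices to show
that they lie in $S_\q$ for each prime $\q$ of height one.

Since $\sigma_{gh}-\sigma_g\sim\delta_h$, the set $H=\{h:\delta_h\in\q\}$ is a
subgroup, and nodes $\sigma_g$ from different cosets $gH$ differ by units of
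$S_\q$. By the Chinese remainder theorem it is enough to interpolate over $S_\q$
on each coset, and we may assume $H\ne1$. Then $\q$ is generated either by $\pi$,
in which case $H=G$ has order $p$, or by the minimal polynomial of some $z\in F$,
in which case $H=G_z$. In both cases $H$ is cyclic, say $H=\langle c\rangle$, and
the $\delta_h$ with $h\in H\setminus\{1\}$ are associates in $S_\q$
(Lemma \ref{basic}). The divided differences at the nodes
$\sigma_g,\sigma_{gc},\sigma_{gc^2},\dots$ are
\[
a_0=Y_g,\qquad
a_j=\frac{c^*a_{j-1}-a_{j-1}}{\sigma_{gc^j}-\sigma_g}\quad(0<j<|H|).
\]
By \eqref{triv}, $c^*$ preserves $S_\q$ and acts trivially on
$S_\q/\delta_cS_\q$. So all the $a_j$ lie in $S_\q$, and Newton's interpolation
formula proves the claim.

Now $a=L(0)\in S$ is invariant, and $a\equiv L(Z)=Y\bmod Z$. Hence $a$ is a unit
times $Y-y$ for some $y\in ZB$. Putting $Y=y$ in the identity
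$a(\sigma_g,Y_g)=a$ gives $Y_g(Z,y)=y\circ\sigma_g$. By \eqref{Yg}, the
automorphism $\psi=Z+Qy$ satisfies $\tau_g\circ\psi=\psi\circ\sigma_g$.
\end{proof}

\section{Actions of an arbitrary finite group}

\subsection{Realisation theorem}

Let $G\ne1$ be a group of permutations of a configuration $F$. We keep the
notation $e_z$, $L_g$, $N$ of the introduction, and put
\[
n=|G|,\qquad Q=Q_F,\qquad
\tilde Q=\prod_{z\in F}(Z-z)^{e_z}=Q\prod_{g\ne1}Q_{F^g}.
\]

\begin{defn}
A \emph{realisation} of $(G,F)$ is an action of $G$ without inertia which induces
the given permutations of $F$ and is free outside $F$.
\end{defn}

Every action without inertia is a realisation: take for $F$ the ramification
points (those with non-trivial stabiliser) together with one free orbit in
$\pi R$.

\begin{thm}\label{main}
The pair $(G,F)$ has a realisation if and only if it satisfies $R[1]$ and
$R[2]$. Any two realisations are conjugate by an automorphism fixing each point
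of $F$.
\end{thm}

\begin{proof}
Let $\sigma$ be a realisation. Then $L_g$ is the remainder of $\sigma_g$ on
division by $Q$, so it lies in $R[Z]$ and is congruent to $\sigma_g$ modulo
$(\pi,Z^{|F|})$. For $g\ne1$ we have $\wdeg(\sigma_g-Z)=|F^g|<|F|$, whence
$R[1]$. The series $f=\prod_g\sigma_g$ is invariant and $\wdeg f=n$. By
Lemma \ref{basic}(c), $N$ is the remainder of $f$ on division by $\tilde Q$. No
$F^g$ is empty, so $\deg\tilde Q\ge|F|+n-1>n$, whence $R[2]$.

Conversely, assume $R[1]$ and $R[2]$. Each $L_g$ maps $F$ into $D$, so it lies in
$\m$. We have $L_1=Z$ and $L_g\circ L_h\equiv L_{gh}\bmod Q$. Since $|F|\geq2$, it
follows that the $L_g$ are automorphisms. For $g\ne1$, the polynomial $L_g-Z$
vanishes on $F^g$, so $R[1]$ gives $L_g-Z\sim Q_{F^g}$. Take $\varphi_g=L_g$,
$J=QB$ and $f=N$ in Proposition \ref{correct}. We have $J\subset\delta_g\m$
because $F^g\ne F$, and $\dd J=\tilde QB$. For $z\in F$, the polynomial
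$N-\prod_hhz$ vanishes to order at least $e_z$ at both $z$ and $gz$. Hence
$\tilde Q$ divides $N\circ L_g-N$. The proposition gives an action with
$\sigma_g\equiv L_g\bmod Q$ and $\sigma_g-Z\sim Q_{F^g}$, that is, a realisation.

Let $\sigma,\tau$ be two realisations. By Proposition \ref{conj}, it remains to
compare their multipliers. Let $z\in F^g$. The quotient
$\tau_g'(z)/\sigma'_g(z)$ is an $e_z$-th root of unity, so it equals
$\sigma_h'(z)$ for some $h\in G_z$. Since $Q$ divides $\tau_g-\sigma_g$, we have
$v(\sigma'_h(z)-1)\ge v(Q'(z))$. If $h\ne1$, then $\sigma_h-Z\sim Q_{F^h}$ with
$F^h\ne F$, which gives $v(\sigma_h'(z)-1)<v(Q'(z))$. So $h=1$.
\end{proof}

\subsection{A lifting criterion}

\begin{cor}\label{lifting}
Let $\bar\sigma$ be a faithful action of a finite group $G\neq1$ on $k[[Z]]$. It
lifts to $R[[Z]]$ if and only if $G$ acts faithfully on a configuration $F$ in
such a way that:

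\noindent(a) for $g\ne1$, $|F^g|$ is the order of vanishing of $\bar\sigma_g-Z$;

\noindent(b) each $L_g$ lies in $R[Z]$, and its reduction agrees with
$\bar\sigma_g$ modulo $Z^{|F|}$;

\noindent(c) $N$ lies in $R[Z]$, and its reduction agrees with
$\prod_g\bar\sigma_g$ modulo $Z^{\deg\tilde Q}$.
\end{cor}

\begin{proof}
Necessity follows from the first paragraph of the previous proof. Conversely, by
(b) and (c) we can choose lifts $\varphi_g\equiv L_g\bmod Q$ of the
$\bar\sigma_g$, with $\varphi_1=Z$, and a lift $f\equiv N\bmod\tilde Q$ of
$\prod_g\bar\sigma_g$. By (a), $\varphi_g-Z\sim Q_{F^g}$ for $g\neq1$. The two
congruences of Proposition \ref{correct} hold modulo $Q$ and $\tilde Q$
respectively, as before. They also hold modulo $\pi$, because $\bar\sigma$ is an
action. So the proposition applies with $J=\pi QB$, and the resulting action
lifts $\bar\sigma$.
\end{proof}

\section{Automorphisms of finite order}

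\subsection{Realisation from the multipliers}

If an automorphism has order $n$, the multiplier of a cycle of length $d$ is a
root of unity of order $n/d$. This property has a converse.

\begin{thm}\label{cyclic}
Let $n\ge2$. Let $\varphi$ be an automorphism such that, for every cycle of length
$d<n$ in $D$, $d$ divides $n$ and the multiplier is a root of unity of exact order
$n/d$. Let $F_0$ be the union of these cycles, and let $F_1$ be a configuration,
possibly empty, made of cycles of length $n$. Assume one of the following:

\noindent(a) $\varphi^{\circ i}\not\equiv Z\bmod\pi$ for $0<i<n$;

\noindent(b) $n=p$ and $F_0\neq\emptyset$.

\noindent Then there is an automorphism $\sigma$ of order $n$ such that
$\sigma=\varphi$ on $F_0\cup F_1$, $\sigma'=\varphi'$ on $F_0$, and
$\langle\sigma\rangle$ acts freely outside $F_0$. It is unique up to conjugation
by an automorphism fixing each point of $F_0\cup F_1$.
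\end{thm}

\begin{proof}
For $0<i<n$ put $\delta_i=\varphi^{\circ i}-Z$, and let $\dd=\prod_i\delta_i$.
The zeros of $\delta_i$ are the points of $F_0$ whose period divides $i$, and the
hypothesis on the multipliers makes them simple. Thus $\dd$ vanishes to order
$e-1$ at a point $z\in F_0$ of period $d=n/e$.

At such a point $\varphi^{\circ n}-Z$ vanishes to order at least $e+1$, by a
classical argument. In the coordinate $x=Z-z$, write
$\varphi^{\circ d}=\mu x+\cdots$ and suppose that
$\varphi^{\circ n}=x+ax^l+\cdots$ with $a\ne0$ and $l\ge2$. These series commute,
so $\mu^{l-1}=1$ and $l\ge e+1$.

In case (a) put $c=1$. In case (b), $\varphi$ has a fixed point whose multiplier
$\chi$ has order $p$. So $\varphi'\equiv1\bmod\m$, and Lemma \ref{basic}(b) gives
$\delta_i\sim cQ_{F_0}$ with $c\in R$ independent of $i$. Differentiating at the
fixed point gives $v(c)\le v(\chi-1)$, so $c^{p-1}$ divides $p$. The $R$-linear
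operator $\nabla a=a\circ\varphi-a$ maps $B$ into $cB$, and therefore
\[
\varphi^{\circ p}-Z=\sum_{l=1}^p\binom pl\nabla^lZ\in c^pB.
\]

In both cases $F_0$ is a non-empty configuration, the ideal
$J=cQ_{F_0}^2Q_{F_1}B$ is contained in every $\delta_i\m$, and we have shown that
$\varphi^{\circ n}-Z\in\dd J$. Corollary \ref{correct2} applies to the family
$(\varphi^{\circ i})_{0\le i<n}$, indexed by $\mathbb Z/n$. It gives $\sigma$ of
order $n$ with $\sigma\equiv\varphi\bmod J$ and
$\sigma^{\circ i}-Z\sim\delta_i$ for $0<i<n$. Uniqueness follows from
Proposition \ref{conj}.
\end{proof}

\subsection{The case of order $p$}

Let $Q\in R[Z]$ be monic with distinct roots $z_0,\dots,z_m$, let $V\in K[Z]$
have degree at most $m$, and put $r_i=V(z_i)/Q'(z_i)$. We use Euler's expansion
\begin{equation}\label{euler}
\frac VQ=\sum_i\frac{r_i}{Z-z_i}
=\sum_{j\ge0}\Bigl(\sum_ir_iz_i^j\Bigr)Z^{-j-1}.
\end{equation}
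It shows that $V\in R[Z]$ if and only if $\sum_ir_iz_i^j\in R$ for
$0\le j\le m$, or equivalently for all $j\geq0$. If this holds and the $z_i$ lie
in $D$, then $\sum_ir_iz_i^m\equiv V(0)\bmod\pi$.

\begin{thm}\label{orderp}
Let $F=\{z_0,\dots,z_m\}$ be a configuration of $m+1\geq1$ points. Let
$z_i\mapsto\chi_i$ be a Galois-equivariant map to the primitive $p$-th roots of
unity, and put $s_j=\sum_iz_i^j/(\chi_i-1)$. The following are equivalent.

\noindent(i) Some automorphism of order $p$ has fixed set $F$ and multipliers
$\chi_i$.

\noindent(ii) Some automorphism has fixed set $F$ and multipliers $\chi_i$.

\noindent(iii) $v(s_m)\le\min(0,v(s_0),\dots,v(s_{m-1}))$.

\noindent The automorphism in (i) is unique up to conjugation by an automorphism
fixing each $z_i$.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(b), an automorphism as in (ii) has no cycle of length $d$
with $1<d<p$. So Theorem \ref{cyclic}(b) gives the equivalence of (i) and (ii),
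and the uniqueness.

Put $Q=Q_F$. The automorphisms in (ii) are the series $Z+cQU$ with $c\in R$,
$U\in B^\times$ and $cQ'(z_i)U(z_i)=\chi_i-1$ for all $i$. Given $c\neq0$, define
$V\in K[Z]$ as above by $r_i=c/(\chi_i-1)$. The condition on $U$ is
$UV\equiv1\bmod Q$, so $U$ exists if and only if $V\in B^\times$. By
\eqref{euler}, this means that $cs_0,\dots,cs_{m-1}\in R$ and $cs_m\in R^\times$.
Such a $c\in R$ exists exactly when (iii) holds.
\end{proof}

\begin{cor}\label{congr}
Suppose that $K$ contains a primitive $p$-th root of unity $\zeta=1+\lambda$. Let
$z_0,\dots,z_m\in\pi R$ be distinct and let $h_i\in\mathbb F_p^\times$. There is
an automorphism of order $p$ with exactly these fixed points, and multipliers
$\zeta^{1/h_i}$, if and only if for some integer $0\le\nu\le v(\lambda)$
\[
\sum_{j\ne i}v(z_i-z_j)=\nu\ \text{ for all }i,\qquad
\sum_ih_iz_i^j\equiv0\bmod\pi^\nu\ \text{ for all }j\ge0 .
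\]
\end{cor}

\begin{proof}
In the previous proof $v(c)\le v(\lambda)$, and only $v(c)$ matters, so take
$c=\lambda\pi^{-\nu}$. As $\lambda/(\chi_i-1)\equiv h_i\bmod\lambda$, we have
$r_i\equiv h_i\pi^{-\nu}\bmod R$. The congruences then say that $V\in R[Z]$, and
the equalities say that the values $V(z_i)$ are units.
\end{proof}

\section{Conjugacy classes with a given Hurwitz tree}

In this part, as in \cite{He}, $K$ contains $\zeta$ and the fixed points are
rational over $K$.

\subsection{Notation}\label{trees}

Let $\Gamma$ be a Hurwitz tree \cite[D\'efinition 2.1]{He} whose root has valence
one (condition $D[1]$) and whose terminal edges are all leaves (condition
$D[2]$). Edges are oriented away from the root. We index the leaves by
$I=\{0,\dots,m\}$ and assume $m\geq1$. Here is what we use from the axioms.

The leaf $i$ has length zero and a weight $h_i\in\mathbb F_p^\times$. Every other
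edge $a$ has an integral length $\epsilon(a)>0$, and at least two edges leave its
terminal vertex. The set $I_a$ of leaves at or beyond an edge $a$ has $m(a)+1$
elements. If $a$ is not a leaf, then $p\nmid m(a)$ and $\sum_{i\in I_a}h_i=0$.
For $i\neq j$, let $d_{ij}\geq1$ be the length of the common part of the paths
from the root to $i$ and to $j$. Then the integer
\[
\nu_0=\sum_{j\ne i}d_{ij}
\]
does not depend on $i$ and is at most $v(\lambda)$. Indeed $v(p)-(p-1)\nu_0$ is
the different attached to the root.

Let $t_a$ be the distance from the root to the terminal vertex of $a$. For an
integer $t$ with $t_a-\epsilon(a)\le t\le t_a$, the integer
\[
\nu(a,t)=\sum_{j\in I_a,\ j\ne i}(d_{ij}-t)
\]
does not depend on $i\in I_a$. Suppose that $a$ is not a leaf, and let $b$ run
over the edges leaving its terminal vertex $s$. Then $\nu(b,t_a)=\nu(a,t_a)$. If
this number is zero, $s$ is \emph{multiplicative} and every $b$ is a leaf.
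Otherwise $s$ is \emph{additive} and no $b$ is a leaf. The vertex $s$ is
\emph{realisable} \cite[D\'efinition 2.3]{He} if there are $\gamma\in k^\times$
and distinct $\alpha_b\in k$ such that the form
\begin{equation}\label{omega}
\omega=\frac{\gamma\,dW}{\prod_b(W-\alpha_b)^{m(b)+1}}
\end{equation}
has the weights of the leaves as its residues in the multiplicative case, and is
exact in the additive case. Condition $D[3]$ asks that all these vertices be
realisable.

An \emph{automorphism of type $\Gamma$} is an automorphism of order $p$ together
with a numbering $(z_i)_{i\in I}$ of its fixed points, such that $z_i\in\pi R$,
$v(z_i-z_j)=d_{ij}$, and the multiplier at $z_i$ is $\zeta^{1/h_i}$. Such a
numbering amounts to an identification of its Hurwitz tree with $\Gamma$
\cite[\S3.1 and Corollaire 1.8]{He}. Conjugations are required to respect the
numbering. Finally, put $\kappa(n)=\sum_{l\ge1}\max(n-pl,0)$.

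\subsection{Classification theorem}

\begin{thm}\label{moduli}
The conjugacy classes of automorphisms of type $\Gamma$ are in bijection with the
$k$-points of the affine variety $\mathcal M_\Gamma$ defined below. This variety
is non-empty if and only if $\Gamma$ satisfies $D[3]$. It is then smooth, of pure
dimension
\[
\sum_a\epsilon(a)\,\kappa(m(a)).
\]
\end{thm}

The edge $a_0$ at the root has $m(a_0)=m\neq p$, and $m(a)\le m$ for every edge.
Forgetting the numbering is finite-to-one, so we obtain the

\begin{cor}
Suppose that $\Gamma$ satisfies $D[3]$. The automorphisms of order $p$ with
Hurwitz tree $\Gamma$ form finitely many conjugacy classes if and only if $m<p$.
\end{cor}

Write elements of $R$ as $\sum_l[x_l]\pi^l$, with Teichm\"uller representatives of
\emph{digits} $x_l\in k$. Put $n_i=\sum_{j<i}d_{ij}$. Call a tuple $(z_i)$ with
$v(z_i-z_j)=d_{ij}$ \emph{normal} if $z_0=0$, $z_1=\pi^{n_1}$, and for $i\ge2$ the
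digits of $z_i$ of index $\ge n_i$ vanish. We define $\mathcal M_\Gamma$ as the
set of normal tuples such that
\begin{equation}\label{sums}
\sum_ih_iz_i^j\equiv0\bmod\pi^{\nu_0}\qquad(j\geq0).
\end{equation}
The digits identify $R$ with $O=k[[\pi]]$ as a set. This bijection preserves
distances, and it is a ring isomorphism modulo $\pi^{\nu_0}$ because
$\nu_0\le v(p)$. So $\mathcal M_\Gamma$ may be computed in $O$. It is defined by
polynomial equations in finitely many digits, and by the non-vanishing of a
product of linear forms. We give it its reduced structure.

\begin{lem}\label{normal}
A tuple in $(\pi R)^I$ with $v(z_i-z_j)=d_{ij}$ is carried by automorphisms of the
disc to exactly one normal tuple.
\end{lem}

\begin{proof}
An affine map normalises $z_0$ and $z_1$. For $i\ge2$, the automorphisms fixing
$z_0,\dots,z_{i-1}$ are the series $Z+b\prod_{j<i}(Z-z_j)$ with $b\in B$. The orbit
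of $z_i$ under them is $z_i+\pi^{n_i}R$. Existence and uniqueness follow by
induction on $i$.
\end{proof}

\subsection{The varieties $X(a,t)$}

Fix $(a,t)$ as in \S\ref{trees} and put $\nu=\nu(a,t)$. For $y\in O^{I_a}$ put
$\ell(y)=\pi^{-\nu}\sum_{i\in I_a}h_iy_i$. Let $O[w]$ denote the subalgebra of
$O^{I_a}$ generated by an element $w$, and set
\[
X(a,t)=\{w\in O^{I_a}:\ v(w_i-w_j)=d_{ij}-t\text{ for }i\neq j,\quad
\ell(O[w])\subset O\}.
\]
These conditions depend only on $w$ modulo $\pi^M$, for $M$ large. We regard
$X(a,t)$ as a reduced locally closed subvariety of the affine space
$(O/\pi^M)^{I_a}$ over $k$. Its smoothness and codimension do not depend on $M$.
For a leaf it is the whole space, and $\mathcal M_\Gamma$ is the set of normal
tuples in $X(a_0,0)$.

\begin{lem}\label{steps}
Suppose that $a$ is not a leaf, and let $E=\{j:0<j<m(a),\ p\nmid j\}$.

\noindent(a) The tangent space of $X(a,t)$ at $w$ contains the image of $O[w]$.

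\noindent(b) For $w\in X(a,t)$, the map
$\eta\mapsto(j\,\ell(w^{j-1}\eta))_{j\in E}$ sends $O[w]$ onto $O^E$.

\noindent(c) Let $b$ run over the edges leaving the terminal vertex of $a$. Then
$X(a,t_a)$ is the open subset of $\prod_bX(b,t_a)$ where coordinates from
different factors are distinct modulo $\pi$.

\noindent(d) If $t>t_a-\epsilon(a)$, then $X(a,t-1)$ consists of the tuples
$\alpha+\pi w$ with $\alpha\in k$, $w\in X(a,t)$ and
\begin{equation}\label{new}
\ell(w^j)\equiv0\bmod\pi^{m(a)-j}\qquad(j\in E).
\end{equation}
\end{lem}

\begin{proof}
(a) Let $\eta\in O[w]$. For $x\in k$ we have $O[w+x\eta]\subset O[w]$. Moreover
$w_i-w_j$ divides $\eta_i-\eta_j$. So $w+x\eta\in X(a,t)$ for all $x$ in a Zariski
neighbourhood of $0$.

(b) In the basis $1,w,\dots,w^{m(a)}$ of $O[w]$, the bilinear form $\ell(yy')$ has
determinant
\[
\pi^{-\nu(m(a)+1)}\prod_ih_i\prod_{i<j}(w_i-w_j)^2 .
\]
This is a unit by the definition of $\nu$, so the form is perfect.

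(c) Under the stated condition the polynomials $\prod_{i\in I_b}(W-w_i)$ are
pairwise comaximal. Hence $O[w]$ is the product of the algebras generated by the
$w_b=(w_i)_{i\in I_b}$.

(d) A tuple with the distances required at $t-1$ is uniquely $\alpha+\pi w$, where
$\alpha\in k$ and $w$ has the distances required at $t$. Since
$\nu(a,t-1)=\nu+m(a)$, it belongs to $X(a,t-1)$ if and only if
\[
P_j:=\sum_ih_i(\pi w_i)^j\equiv0\bmod\pi^{\nu+m(a)}\qquad(0\le j\le m(a)).
\]
These congruences imply $w\in X(a,t)$ and \eqref{new}. Conversely, $P_0=0$, the
case $j=m(a)$ follows from $w\in X(a,t)$, the cases $j\in E$ are \eqref{new}, and
the remaining ones follow from $P_{pj}=P_j^p$.
\end{proof}

Put $\Delta(a,t)=\sum(d_{ij}-t)$, summed over the pairs $i<j$ in $I_a$, and
\[
r(a,t)=(t_a-t)\kappa(m(a))+\sum_{b\text{ strictly beyond }a}
\epsilon(b)\kappa(m(b)).
\]

\begin{lem}\label{smooth}
The variety $X(a,t)$ is empty, or smooth of pure codimension
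$\Delta(a,t)-r(a,t)$.
\end{lem}

\begin{proof}
We use induction from the leaves, where the assertion is clear, towards the root.
At a vertex, $\Delta$ and $r$ are additive, and Lemma \ref{steps}(c) applies.

Now pass from $t$ to $t-1$ along $a$, and put $n=m(a)$. The conditions
\eqref{new} are $\sum_{j\in E}(n-j)$ polynomial equations in the digits. By
Lemma \ref{steps}(a) and (b), their differentials are independent on every
tangent space of $X(a,t)$. By Lemma \ref{steps}(d), $X(a,t-1)$ is therefore
smooth, and the codimension increases by $n+\sum_{j\in E}(n-j)$. The first term
here accounts for the equality of the $n+1$ coordinates modulo $\pi$. Meanwhile
$\Delta$ increases by $n+\sum_{0<j<n}(n-j)$. The difference is $\kappa(n)$, which
is the increase of $r$.
\end{proof}

\begin{lem}\label{nonempty}
Let $a$ be an edge and $t$ an integer with $t_a-\epsilon(a)<t\le t_a$. If
$t<t_a$, then $X(a,t-1)$ is non-empty if and only if $X(a,t)$ is. If $t=t_a$,
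then $X(a,t-1)$ is non-empty if and only if the terminal vertex of $a$ is
realisable and $X(b,t)\ne\emptyset$ for every edge $b$ leaving it.
\end{lem}

\begin{proof}
If $t<t_a$, let $b$ take the single value $a$. The form \eqref{omega} is then
exact, because $p\nmid m(a)$, and $\nu>0$. So the two cases can be treated
together.

We first show that $X(a,t-1)\ne\emptyset$ if and only if some $w\in X(a,t)$
satisfies
\begin{equation}\label{modpi}
\ell(w^j)\equiv0\bmod\pi\qquad(0\le j<m(a)).
\end{equation}
Necessity follows from the congruences on the $P_j$ above. Conversely, assume
\eqref{modpi}. By Lemma \ref{steps}(b) and Hensel's lemma, there is
$\eta\in\pi O[w]$ with $\ell((w+\eta)^j)=0$ for all $j\in E$. Then $w+\eta$ lies in
$X(a,t)$ and satisfies \eqref{new}.

Let $w\in X(a,t)$, and let $\alpha_b$ be the common residue of the $w_i$ with
$i\in I_b$. By \eqref{euler}, applied over $O$,
\[
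\sum_{j\geq0}\ell(w^j)W^{-j-1}dW=\pi^{-\nu}\sum_i\frac{h_i\,dW}{W-w_i}
=\frac{V(W)\,dW}{\prod_i(W-w_i)},
\]
where $V\in O[W]$ and the $V(w_i)$ are units. Let $\omega_w$ be the reduction of
this form modulo $\pi$. It has a pole of order exactly $m(b)+1$ at $\alpha_b$.
Condition \eqref{modpi} says that $V$ is constant modulo $\pi$, that is, that
$\omega_w$ has the shape \eqref{omega}. If $\nu=0$, the $\alpha_b$ are arbitrary
distinct points and $\omega_w$ has residues $h_i$, so the lemma follows.

Let $\nu>0$. Then $\ell(w^{pj})=\pi^{(p-1)\nu}\ell(w^j)^p\equiv0\bmod\pi$ for all
$j\ge0$. So $\omega_w$ is killed by the Cartier operator and is exact. With
Lemma \ref{steps}(c), this proves necessity.

Conversely, let $\omega$ be an exact form \eqref{omega} and let $w_b\in X(b,t)$.
After a translation, $w_b\equiv\alpha_b\bmod\pi$. Both $\omega$ and
$\omega_{w_b}$ are exact, with a pole of order $m(b)+1$ at $\alpha_b$. Each is
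therefore equal to $d(x^{-m(b)})$ for a suitable formal parameter $x$ at
$\alpha_b$. Hence $\omega_{w_b}=\theta^*\omega$ for some formal automorphism
$\theta$ fixing $\alpha_b$. Let $\Theta\in k[W]$ be a truncation of $\theta$ at a
high order and put $w'_b=\Theta(w_b)$. Then $w_b'\in X(b,t)$, and modulo $\pi$
\[
\ell(w_b'^{\,j})\equiv\Res_{\alpha_b}(\Theta^j\omega_{w_b})
=\Res_{\alpha_b}(W^j\omega).
\]
For $j<m(a)$ the form $W^j\omega$ is regular at infinity, so these residues have
sum zero. Thus $(w'_b)_b\in X(a,t)$ satisfies \eqref{modpi}.
\end{proof}

\subsection{Proof of Theorem \ref{moduli}}

By Lemma \ref{normal} and the uniqueness in Theorem \ref{orderp}, two
automorphisms of type $\Gamma$ are conjugate if and only if their fixed points
give the same normal tuple. By Corollary \ref{congr}, the normal tuples that occur
are those satisfying \eqref{sums}. This is the required bijection.

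A tuple of $X(a_0,0)$, translated so that $z_0=0$, comes from an automorphism of
type $\Gamma$ by Corollary \ref{congr}. So $\mathcal M_\Gamma$ is non-empty if and
only if $X(a_0,0)$ is. By Lemma \ref{nonempty} and induction, this is equivalent
to $D[3]$.

Inside $X(a_0,0)\subset(O/\pi^M)^I$, normality prescribes the digits of $z_i$ with
index in $[n_i,M)$, where $n_0=0$. These are $(m+1)M-\Delta(a_0,0)$ affine linear
equations. The element $\prod_{j<i}(z-z_j)$ of $O[z]$ has zero coordinates in the
positions $j<i$, and its $i$-th coordinate has valuation $n_i$. By triangularity,
the linear parts of the equations are independent on $O[z]$, hence on the tangent
space by Lemma \ref{steps}(a). Lemma \ref{smooth} now shows that
$\mathcal M_\Gamma$ is smooth of pure dimension $r(a_0,0)$. \qed

\subsection{An example with $p=2$}

Let the edge at the root have length $\epsilon$ and be followed by two edges of
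length $\epsilon'$, which carry the leaves $0,1$ and $2,3$. Thus
$\nu_0=3\epsilon+\epsilon'\le v(2)$. Computed in $O$, the points of
$\mathcal M_\Gamma$ are
\[
(0,\ \pi^{\epsilon+\epsilon'},\ z,\ z+\pi^{\epsilon+\epsilon'}),\qquad
z=x_\epsilon\pi^\epsilon+\dots+x_{2\epsilon-1}\pi^{2\epsilon-1},\quad
x_\epsilon\ne0 .
\]
So $\mathcal M_\Gamma=\mathbb G_m\times\mathbb A^{\epsilon-1}$, although the forms
\eqref{omega} are here unique up to scalars and changes of coordinate.

\section{Two counterexamples}

In this part $p$ is odd and $n=p^2$.

\subsection{Inertia cannot be allowed in order $p^2$}

\begin{prop}
Over a suitable $R$, there is an automorphism $\varphi$ with the following
properties. Its only cycle of length $<p^2$ is the fixed point $0$, whose
multiplier has order $p^2$. It has a cycle $C$ of length $p^2$. Over no finite
extension of $R$ is there an automorphism of order $p^2$ which agrees with
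$\varphi$ on $F=\{0\}\cup C$ and generates a group acting freely outside $0$.
\end{prop}

So Theorem \ref{cyclic} is false if neither (a) nor (b) is assumed. Moreover,
each non-trivial element of $\mathbb Z/p^2$ is induced on $F$ by an automorphism
with no fixed point outside $F$. Condition $R[2]$ holds as well, since
$\prod_{i<n}\varphi^{\circ i}$ is invariant modulo $Z^nQ_C$. Thus
Theorem \ref{main} does not extend to actions with inertia by relaxing $R[1]$ in
the obvious way.

\begin{proof}
Let $\xi$ be a root of unity of order $p^2$, and put $\zeta=\xi^p$,
$\gamma=\xi-1$ and $\lambda=\zeta-1$, so that $\gamma^p\sim\lambda$. Choose $b$
with $0<pv(b)<v(\gamma)$, and set
\[
u(T)=1+\gamma T(T-b),\qquad\varphi(Z)=\xi Z\,u(Z^p),\qquad
\Phi(T)=\zeta T\,u(T)^p.
\]
Then $\varphi(Z)^p=\Phi(Z^p)$ and $\Phi\equiv T\bmod\lambda$. Hence
$\varphi^{\circ p}=\zeta Z\,U(Z^p)$, where
\[
U=\prod_{i<p}u\circ\Phi^{\circ i}\equiv1+\gamma^pT^p(T-b)^p
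\pmod{\gamma\lambda}.
\]
So $\varphi-Z\sim\gamma Z$ and $\varphi^{\circ p}-Z\sim\lambda Z$, and the first
property follows from Lemma \ref{basic}(b).

The series $(U-1)/\lambda$ has Weierstrass degree $2p$ and a non-zero coefficient
of $T^p$. It therefore has a zero $z^p\ne0$ in $D$, and we may assume $z\in R$. As
$\varphi$ commutes with multiplication by $\zeta$, the orbit $C$ of $z$ is a cycle
of length $p^2$ on which $\varphi^{\circ p}$ is multiplication by $\zeta$. Thus
$Q_C=P(Z^p)$ with $\deg P=p$.

Suppose that an automorphism $\sigma$ as in the statement exists, and put
$\chi=\sigma'(0)$. By Hilbert's Theorem 90, there is $y\neq0$ in the fraction
field of $B$ with $y\circ\sigma=\chi y$. Enlarge $K$ so that the zeros and poles
of $y$ are rational. Dividing by a constant and by powers of invariant series
$\prod_{i<n}(\sigma^{\circ i}-z')$, we reduce to $y=Z^jw$ with $w\in B^\times$ and
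$0\le j<n$. Comparing leading terms gives $j=1$.

For $z\in C$ we have $y(\zeta z)=\chi^py(z)$. So $w(\zeta z)/w(z)=\chi^p/\zeta$ is
a $p$-th root of unity congruent to $1$ modulo $\lambda z$, and it must equal $1$.
Hence $\chi\equiv\xi\bmod\lambda$, and $w\equiv w_0(Z^p)\bmod Q_C$ for a unit
$w_0$ of $R[T]/(P)$. In this ring, the relation $y\circ\varphi=\chi y$ on $C$ reads
$\xi u\cdot(w_0\circ\Phi)=\chi w_0$. It follows that $u\equiv1\bmod(\lambda,P)$.
This is false, because $u-1$ has degree $2<p$ and leading coefficient $\gamma$.
\end{proof}

We do not know whether Theorem \ref{cyclic} remains true with inertia, for all
$n$, when $F_0\neq\emptyset$ and $F_1=\emptyset$.

\subsection{Cyclic subgroups do not detect realisability}

\begin{prop}
Over a suitable $R$, the group $G=(\mathbb Z/p)^2$ acts faithfully on a
configuration $F$ in such a way that $(H,F)$ has a realisation for every subgroup
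$H$ of order $p$, while $(G,F)$ has none. In particular $R[1]$ does not imply
$R[2]$.
\end{prop}

\begin{proof}
By \cite{Ma}, $G$ has an action $\sigma$ without inertia over some ring $R_0$, with
uniformiser $\varpi$. Let $F_0$ be its set of ramification points. After a
translation, $0\notin F_0$. Stabilisers are cyclic, so $G$ acts faithfully on
$F_0$, each $g\ne1$ has at least $p$ fixed points, and $|F_0|\ge p(p+1)$.

Put $\delta_g=\sigma_g-Z$, $f=\prod_g\sigma_g$ and
$P(T)=\prod_{x\in f(F_0)}(T-x)$. By Weierstrass preparation,
\begin{equation}\label{fact}
f(W)-f(Z)\sim\prod_g(W-\sigma_g).
\end{equation}
Hence $f'\sim\prod_{g\ne1}\delta_g$, and the series $q=P(f)/f'$ satisfies
$q\sim Q_{F_0}$ and $q\circ\sigma_g=\sigma_g'\,q$.

Extend scalars to $R=R_0[\pi]$, where $\pi^3=\varpi$. View $A=B/fB$ as a ring of
functions on the free orbit $C$ of $0$. Then $Z^n\in\varpi A$. Put
$y=\pi^{-1}Z^{n-p}\in A\otimes K$. We have $y^2\in\pi A$ and
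$(\varpi,Z^p)\,y\subset\pi A$. For $g\neq1$, the ideal $(\varpi,Z^p)$ contains
$\delta_g$, $q/\delta_g$ and $q'$. Therefore $\theta=Z+qy$ lies in $Z+\pi A$ and
generates $A$, and Taylor's formula gives
\[
q(\theta)\in q\,(1+\pi A),\qquad\delta_g(\theta)\in\delta_g(1+\pi A).
\]
So $\theta$ maps $C$ injectively into $D\setminus F_0$. Let
$F=F_0\cup\theta(C)$, where $G$ acts on $F_0$ through $\sigma$ and on $\theta(C)$
by $g\theta(z)=\theta(\sigma_gz)$.

Let $g\ne1$. The difference of powers $\sigma_g^p-Z^p$ lies in
$\delta_g\cdot(p,\delta_g^{p-1})\subset\delta_g\cdot(\varpi,Z^{2p})$. Hence
$\sigma_g^{n-p}-Z^{n-p}\in\delta_g\cdot(\varpi,Z^n)$, and
$y\circ\sigma_g-y\in\delta_gA$. Now
\[
\theta\circ\sigma_g-\sigma_g\circ\theta\equiv\sigma_g'\,q\,(y\circ\sigma_g-y)
\pmod{q^2A}.
\]
The left-hand side thus lies in $\delta_gqA$, so it equals $(\delta_gqb)(\theta)$
for some $b\in B$. The automorphism $\varphi=\sigma_g+\delta_gqb$ induces $g$ on
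$F$. It satisfies $\varphi-Z\sim\delta_g$ and has the same multipliers as
$\sigma_g$ at its fixed points. Theorem \ref{cyclic}(a), with
$F_1=F\setminus F^g$, gives a realisation of $(\langle g\rangle,F)$.

Suppose that $(G,F)$ has a realisation $\tau$. It also realises $(G,F_0)$. By
Theorem \ref{main}, there is $\psi\equiv Z\bmod q$ with
$\psi\circ\tau_g=\sigma_g\circ\psi$ for all $g$. Then $f(\psi(\theta))$ is
constant on $C$. We have $\psi(\theta)=Z+qy_1$ with $y_1\in y+A$. As $f=0$ in $A$,
formula \eqref{fact} gives, up to units of $A$,
\[
f(\psi(\theta))\sim qy_1\prod_{g\ne1}(qy_1-\delta_g)\sim qf'y_1=P(0)\,y_1 .
\]
Since $P(0)\ne0$, the element $\pi y_1$ of $A$ is a constant times a unit. Its image
in $A/\pi A=k[Z]/(Z^n)$ is then zero or a unit. But this image is $Z^{n-p}$, a
contradiction.
\end{proof}

\end{document}
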